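\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Div}{div}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dOk}{d_{\mathrm{Ok}}}
\newcommand{\ddiv}{d_{\mathrm{div}}}

\title[Convergence and continuity of partial Okounkov bodies]{Partial Okounkov bodies: zero volume, rates of convergence and H\"older continuity}
\author{Claude}
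\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xia attached a convex body to every Hermitian big line bundle of positive volume. He showed that it is the limit of the normalized valuations of $L^2$ sections, and that it varies continuously with the singularity of the metric. We extend the convergence to all Hermitian pseudo-effective line bundles and determine which twists this requires. In positive volume, we relate the rate of convergence to an invariant of the singularity. We also prove H\"older continuity with the optimal exponent, uniformly in the valuation, together with a converse estimate, and we find the metrics at which uniform continuity in the valuation fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $X$ be an irreducible smooth complex projective variety of dimension $n\geq 1$. By a \emph{valuation} we mean a surjective valuation $\nu\colon\mathbb C(X)^\times\to\mathbb Z^n$, trivial on $\mathbb C$, where $\mathbb Z^n$ is ordered lexicographically. Admissible flags give the basic examples. A valuation assigns to each big line bundle $L$ its Okounkov body $\Delta_\nu(L)$ \cite{LM09,KK12}.

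Let $(L,\phi)$ be a Hermitian pseudo-effective line bundle, that is, a line bundle with a singular plurisubharmonic (psh) metric. Its volume is
\[
\vol(L,\phi)=\lim_{k\to\infty}k^{-n}h^0(X,kL\otimes\I(k\phi)).
\]
For an auxiliary line bundle $B$, put
\[
\Gamma_{k,B}=\bigl\{k^{-1}\nu(s):0\neq s\in\HH^0(X,(kL+B)\otimes\I(k\phi))\bigr\},\qquad \Delta_{k,B}=\Conv\Gamma_{k,B}.
\]
When $\vol(L,\phi)>0$, the main theorem of \cite{Xia25} provides the \emph{partial Okounkov body} $\Delta_\nu(L,\phi)$, which has three properties.
\begin{enumerate}
\item Its volume is $\vol(L,\phi)$.
\item It is the limit of $\Delta_{k,B}$ in the Hausdorff metric $d_n$.
\item Among metrics of positive non-pluripolar mass, it is continuous in $\phi$ for the pseudometric $d_S$ of \cite{DDNL21}.
\end{enumerate}
See \cite[Chapter~10]{XiaBook} for a recent account. Both (2) and (3) are qualitative.

Fix a very ample line bundle $H$ and a K\"ahler form $\omega\in c_1(H)$. In volume zero, following \cite[Section~5.6]{Xia25}, one defines
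\begin{equation}\label{eq:limit}
\Delta_\nu(L,\phi)=\bigcap_{\epsilon\in\mathbb Q_{>0}}\Delta_\nu(\ddc\phi+\epsilon\omega).
\end{equation}
We determine what becomes of the three properties in volume zero, and we make (2) and (3) quantitative.

\subsection{Main results}
The first theorem assumes nothing about the volume, and $L$ need not be big.

\begin{maintheorem}\label{thm:A}
For each valuation $\nu$ there are $a_\nu\in\mathbb N$ and $C_\nu>0$ such that the following holds for every Hermitian pseudo-effective line bundle $(L,\phi)$ on $X$. We have $\vol\Delta_\nu(L,\phi)=\vol(L,\phi)$. If $a_k\geq a_\nu$ are integers with $a_k=o(k)$, then
\begin{equation}\label{eq:A}
\Delta_{k,a_kH}\xrightarrow{d_n}\Delta_\nu(L,\phi).
\end{equation}
Moreover, for all $k\geq1$, each point of $\Delta_\nu(L,\phi)$ lies within $C_\nu/k$ of $\Gamma_{k,a_kH}$.

If $n\geq2$, a sequence $a_k\in\mathbb N$ satisfies \eqref{eq:A} for all $(L,\phi)$ and all $\nu$ if and only if $a_k\to\infty$ and $a_k=o(k)$.
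\end{maintheorem}

So for a given valuation one fixed twist serves all $(L,\phi)$, but no fixed twist serves all valuations. In particular, the untwisted statement is false in volume zero.

For classical Okounkov bodies one has $\Delta_{k,0}\subseteq\Delta_\nu(L)$, and rates for the associated numerical invariants are studied in \cite{BJ20,JRT,Peng}. With multiplier ideals, $\Delta_{k,0}$ can stick out of its limit. We measure this effect by the \emph{defect}
\[
\varepsilon_k(\phi)=\inf\left\{t\in\mathbb Q_{>0}:\begin{array}{l}\text{some closed positive current }\rho\in t\,c_1(H)\text{ satisfies}\\ \ord_E\rho\geq\ord_E\phi-k^{-1}\ord_E\I(k\phi)\text{ for all }E\end{array}\right\}.
\]
Here $E$ runs over the prime divisors over $X$, and $\ord_E$ of a current or a metric is its generic Lelong number along $E$. The defect is the mass needed to restore the singularities that $\I(k\phi)$ misses. It does not involve $\nu$.

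To compare different valuations, we use the norm on $\mathbb R^n$ with unit ball $U_\nu=\Delta_\nu(H)-\Delta_\nu(H)$. For compact sets $K,K'$, put
\[
e_\nu(K,K')=\inf\{r\geq0:K\subseteq K'+rU_\nu\}.
\]
Fix an integer $a\geq2$ such that $(a-n-2)H-K_X$ is nef.

\begin{maintheorem}\label{thm:B}
Assume that $\vol(L,\phi)>0$, and write $\varepsilon_k=\varepsilon_k(\phi)$. Then $\varepsilon_k\to0$, and the following hold.
\begin{enumerate}
\item For each $\nu$ and each line bundle $B$, including $B=0$, there is $C>0$ such that for large $k$,
\[
C^{-1}\varepsilon_{k^2}^{\,n}-\frac1k\leq d_n\bigl(\Delta_{k,B},\Delta_\nu(L,\phi)\bigr)\leq C\Bigl(\varepsilon_k+\frac1k\Bigr).
\]
\item There is $C>0$, independent of $\phi$, such that for all $k\geq1$,
\[
\varepsilon_k+\frac1k\leq\sup_\nu e_\nu\bigl(\Delta_{k,aH},\Delta_\nu(L,\phi)\bigr)\leq\frac{C}{\vol(L,\phi)}\Bigl(\varepsilon_k+\frac1k\Bigr).
\]
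\end{enumerate}
\end{maintheorem}

Part (2) gives, for every $\phi$, the exact order of the overshoot over all valuations. For a single valuation the two bounds in (1) do not match, and we do not know whether $k^2$ can be replaced by $k$. They are enough for the following statement.

\begin{corollary}\label{cor:rates}
Let $L$ be big. For $\phi$ of positive volume, write $\delta_k=d_n(\Delta_{k,0},\Delta_\nu(L,\phi))$.
\begin{enumerate}
\item If $\phi$ has analytic singularities, then $\delta_k=O(1/k)$.
\item If $\delta_k$ is bounded by a negative power of $k$ for one valuation and large $k$, the same is true for every valuation.
\item For any positive sequence $r_k\to0$, there is $\phi$ of positive volume such that, for every valuation, $\delta_k\geq r_k$ for all large $k$.
\end{enumerate}
\end{corollary}

For two psh metrics on $L$, define
\begin{align*}
\dOk(\phi,\psi)&=\sup_\nu\max\bigl\{e_\nu(\Delta_\nu(L,\phi),\Delta_\nu(L,\psi)),\ e_\nu(\Delta_\nu(L,\psi),\Delta_\nu(L,\phi))\bigr\},\\
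\ddiv(\phi,\psi)&=\sum_{E\subseteq X}|\ord_E\phi-\ord_E\psi|\,(E\cdot H^{n-1}).
\end{align*}
The sum runs over the prime divisors on $X$ itself. A current is \emph{divisorial} if it is a countable non-negative combination of such divisors.

\begin{maintheorem}\label{thm:C}
Let $L$ be big. There is $C>0$, depending only on $X,H,L$, with the following properties.
\begin{enumerate}
\item If $\vol(L,\phi)>0$, then for every psh metric $\psi$ on $L$,
\[
\dOk(\phi,\psi)+\ddiv(\phi,\psi)\leq\frac{C}{\vol(L,\phi)}\,d_S(\phi,\psi)^{1/n}.
\]
\item If $\phi,\psi$ are $\I$-model and have volume at least $v>0$, then
\[
d_S(\phi,\psi)\leq\frac Cv\bigl(\dOk(\phi,\psi)+\ddiv(\phi,\psi)\bigr).
\]
On $\I$-model metrics of positive volume, $d_S$ and $\dOk$ define the same topology.
\item For a psh metric $\phi$, the implication $d_S(\psi_j,\phi)\to0\Rightarrow\dOk(\psi_j,\phi)\to0$ holds if and only if $\vol(L,\phi)>0$ or $\ddc\phi$ is divisorial.
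\end{enumerate}
\end{maintheorem}

Both exponents are optimal, and $\ddiv$ cannot be dropped from the inequality in (2); see Example~\ref{ex:sharp}.

Two earlier results are close to Theorem~\ref{thm:C}. For toric singularities, H\"older bounds between $d_S$ and the Hausdorff metric were proved in \cite{A24}. For comparable singularities, \cite[Theorem~C]{Xia26} bounds the difference of the Lelong numbers along one divisor by the $n$-th root of the loss of volume. This controls one supporting hyperplane of the body.

\subsection{Strategy of the proofs}
We compare two currents by the least mass that must be added to one to make it at least as singular as the other. Partial Okounkov bodies are Lipschitz for this gauge, uniformly in $\nu$. A lemma of Darvas--Di Nezza--Lu bounds the gauge by $d_S^{1/n}$.

To find sections with prescribed valuation, we lift adjoint sections along a flag by the usual vanishing argument \cite[Section~9.5]{Laz04}. The model is Howald's description of monomial multiplier ideals \cite{How01}.

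The lower bounds in Theorem~\ref{thm:B}(2) and Theorem~\ref{thm:C}(2) use duality. By \cite{BDPP13}, the gauge is detected by a complete intersection curve on a birational model. As in Jow's theorem \cite{Jow10}, degrees on this curve are read from the last coordinate of a flag valuation. We choose the curve to have almost maximal contact with a single section, so that the argument works for each fixed $k$.

\subsection{Structure of the paper}
Section~\ref{sec:pre} states the results that we quote. Section~\ref{sec:gauge} introduces the gauge. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:zero}, \ref{sec:rate} and~\ref{sec:cont} respectively.

\subsection{Conventions}
Line bundles are written additively, and $\ddc=\frac{\mathrm i}{2\pi}\partial\bar\partial$. A \emph{current} is a closed positive $(1,1)$-current. It is \emph{rational} if its class is that of a $\mathbb Q$-line bundle. Degrees on $X$ are taken against $H^{n-1}$. Monge--Amp\`ere products are non-pluripolar, and birational models are smooth and projective. The valuation of a section or a divisor is computed in a trivialization at the center of $\nu$. We write $\Delta$ for $\Delta_\nu$ when $\nu$ is clear.

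\section{Preliminaries}\label{sec:pre}

\subsection{Multiplier ideals}
For currents $T,T'$, possibly in different classes, write $T\preceq T'$ if $\ord_ET\geq\ord_ET'$ for all prime divisors $E$ over $X$. This is equivalent to $\I(\lambda T)\subseteq\I(\lambda T')$ for all $\lambda>0$; see \cite{BFJ08} and \cite[Corollary~2.16]{DX22}. Each $\ord_E$ is additive, and is upper semicontinuous on the weakly compact set of currents in a fixed class.

Let $T=\ddc\phi\in c_1(L)$. By Nadel vanishing and Castelnuovo--Mumford regularity, $(kL+(a-1)H)\otimes\I(k\phi)$ is globally generated. For a basis $(s_i)$ of $\HH^0(X,(kL+aH)\otimes\I(k\phi))$, set
\[
T_k=k^{-1}\ddc\log\sum_i|s_i|^2\in c_1(L)+\tfrac ak c_1(H).
\]
Then $\ord_ET_k=k^{-1}\ord_E\I(k\phi)$. The Ohsawa--Takegoshi theorem gives $T\preceq T_k$ \cite{Dem12}. The next estimate is the H\"older argument of \cite{DPS01}.

\begin{lemma}\label{lem:holder}
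If $\lambda,\lambda'>0$ and $1/\lambda'+1/l\leq1/\lambda$, then $\I(\lambda'T_l)\subseteq\I(\lambda T)$.
\end{lemma}
\begin{proof}
Increasing $\lambda$, we may assume equality. Let $u$ be a local potential of $T$, and let $G=\sum|g_i|^2$ for local generators $g_i$ of $\I(lT)$. Then
\[
|f|^2e^{-\lambda u}=\bigl(|f|^2Ge^{-lu}\bigr)^{\lambda/l}\bigl(|f|^2G^{-\lambda'/l}\bigr)^{\lambda/\lambda'}.
\]
For $f\in\I(\lambda'T_l)$ both brackets are locally integrable. Apply H\"older's inequality.
\end{proof}

\subsection{Volumes and singularity types}
Choose a smooth form $\theta\in c_1(L)$, and identify psh metrics with $\theta$-psh functions. Write $\theta_\phi=\theta+\ddc\phi$. Let $V_\theta$ be the largest non-positive $\theta$-psh function. Let $P[\phi]_\I$ be the largest non-positive $\theta$-psh function $u$ with $\theta_u\preceq\theta_\phi$. It has the same Lelong numbers as $\phi$ along all $E$, and $\phi$ is \emph{$\I$-model} if $\phi=P[\phi]_\I$. By \cite[Theorem~1.1]{DX24}, for every line bundle $B$,
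\begin{equation}\label{eq:DX}
\lim_{k\to\infty}k^{-n}h^0(X,(kL+B)\otimes\I(k\phi))=\vol(L,\phi)=\frac1{n!}\int_X\theta_{P[\phi]_\I}^n.
\end{equation}
We also write $\vol T$ for this number, and extend it to rational currents by homogeneity.

Assume that $\theta$ represents a big class. Put $V=\int_X\theta_{V_\theta}^n$ and $m_j(\phi)=\int_X\theta_\phi^j\wedge\theta_{V_\theta}^{n-j}$. If $\phi\leq\psi+O(1)$, then $m_j(\phi)\leq m_j(\psi)$ \cite{DDNL18}. By \cite[Proposition~3.5]{DDNL21}, there is $C_0=C_0(n)$ with
\begin{equation}\label{eq:dS}
C_0^{-1}d_S(\phi,\psi)\leq\sum_{j=0}^n\bigl(2m_j(\max\{\phi,\psi\})-m_j(\phi)-m_j(\psi)\bigr)\leq C_0\,d_S(\phi,\psi).
\end{equation}

\begin{lemma}[{\cite[Lemma~4.3]{DDNL21}}]\label{lem:DDNL}
Let $u\leq w$ be $\theta$-psh, and let $\epsilon\in(0,1)$ satisfy $\int_X\theta_u^n>(1-\epsilon^n)\int_X\theta_w^n$. Then $\epsilon\eta+(1-\epsilon)w\leq u$ for some $\theta$-psh function $\eta$.
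\end{lemma}

\subsection{Partial Okounkov bodies}
The body $\Delta(L,\phi)$ depends only on $\ddc\phi$. It extends by homogeneity to rational currents.

\begin{theorem}[{\cite[Section~5]{Xia25}}]\label{thm:Xia}
Let $T,T'$ be rational currents of positive volume.
\begin{enumerate}
\item $\vol\Delta(T)=\vol T$, and $\Delta(T)$ is invariant under birational pull-back.
\item If $T=\ddc\phi\in c_1(L)$, then $\Delta_{k,B}\to\Delta(T)$ for every line bundle $B$.
\item $\Delta(T)+\Delta(T')\subseteq\Delta(T+T')$. If $T\preceq T'$ and the classes agree, then $\Delta(T)\subseteq\Delta(T')$.
\item $\Delta(T+\epsilon\omega)$ decreases to $\Delta(T)$ as $\epsilon\in\mathbb Q_{>0}$ decreases to $0$.
\item If $\nu$ comes from an admissible flag $Y_\bullet$ on $X$, then $\min_{\Delta(T)}x_1=\ord_{Y_1}T$.
\end{enumerate}
\end{theorem}

Formula \eqref{eq:limit} defines a non-empty compact convex set $\Delta(T)$ for every rational current. Homogeneity and (3) pass to the limit. Thus, for arbitrary rational currents,
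\begin{equation}\label{eq:add}
\sum_iR_i\preceq T\ \text{ and }\ \sum_i\{R_i\}=\{T\}\quad\Longrightarrow\quad\sum_i\Delta(R_i)\subseteq\Delta(T).
\end{equation}
The body of a rational K\"ahler form is the Okounkov body of its class, and it contains $0$. For an effective $\mathbb Q$-divisor $D$, we have
\begin{equation}\label{eq:point}
\nu(D)\in\Delta([D]).
\end{equation}
Indeed, we may assume that $D=\Div s$. Take a section $\sigma$ of $H$ with $\nu(\sigma)=0$. The sections $s^{qk}\sigma^k$ and Theorem~\ref{thm:Xia}(2) give $q\nu(D)\in\Delta(q[D]+\omega)$ for all $q\geq1$.

\section{A gauge on singularities}\label{sec:gauge}

For two currents, define
\[
g(T,T')=\inf\{t\in\mathbb Q_{>0}:T'+\rho\preceq T\text{ for some current }\rho\in t\,c_1(H)\}.
\]
Adding multiples of $\omega$ to $\rho$ shows that every rational $t>g(T,T')$ belongs to this set. Note that $\varepsilon_k(\phi)=g(T,T_k)$ for $T=\ddc\phi$.

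In this section $L$ is big. Fix an integer $b$ such that $b\omega-\theta$ is K\"ahler. For $T\in c_1(L)$, the current $T+b\omega-\theta$ shows that
\begin{equation}\label{eq:trivial}
g(T,T')\leq b,\qquad\Delta(T)\subseteq b\Delta(H).
\end{equation}

\begin{lemma}\label{lem:gauge}
There are $c_0,C>0$, depending only on $X,H,L$, for which (1) and (2) below hold.
\begin{enumerate}
\item Let $T\in c_1(L)$, and let $c$ be rational with $0<c\leq c_0\vol T$. Then there is a current $R\in c_1(L-cH)$ with $R\preceq T$.
\item $g(\theta_\phi,\theta_\psi)\leq C\,d_S(\phi,\psi)^{1/n}$ for all $\theta$-psh functions $\phi,\psi$.
\item Let $T\preceq T'$ be rational currents of positive volume in one class, which is represented by a form $\theta'\leq b'\omega$. Then $g(T,T')\leq b'(1-\vol T/\vol T')^{1/n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix $c'>0$ and a current $R_0\in c_1(L-c'H)$. Then $R_0\preceq\theta_{V_\theta}$. Write $T=\theta_\phi$, $\mu=n!\vol T/V$ and $\tau=\mu/(2n)$. Since $(1-\tau)^n>1-\mu$, Lemma~\ref{lem:DDNL} applies with $u=P[\phi]_\I$, $w=V_\theta$ and $\epsilon=1-\tau$. It gives $(1-\tau)\theta_\eta+\tau\theta_{V_\theta}\preceq T$. For $c\leq\tau c'$, take
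\[
R=(1-\tau)\theta_\eta+\tau R_0+(\tau c'-c)\omega.
\]

(2) Put $u=(\phi+V_\theta)/2$ and $w=(\max\{\phi,\psi\}+V_\theta)/2$. Multilinearity and \eqref{eq:dS} give
\[
\int_X\theta_w^n\geq2^{-n}V,\qquad\int_X\theta_w^n-\int_X\theta_u^n\leq C_0\,d_S(\phi,\psi).
\]
So Lemma~\ref{lem:DDNL} applies to every $\epsilon\in(0,1)$ with $\epsilon^n>2^nC_0d_S(\phi,\psi)/V$. It yields $\ord_Eu\leq\ord_Ew+\epsilon\ord_E\eta$, and hence
\[
\ord_E\phi\leq\ord_E\psi+2\epsilon\ord_E\eta\quad\text{for all }E.
\]
As $\eta$ is $b\omega$-psh, $g(\theta_\phi,\theta_\psi)\leq2b\epsilon$. If there is no such $\epsilon$, use \eqref{eq:trivial}.

(3) Apply Lemma~\ref{lem:DDNL} to the $\I$-envelopes of the potentials of $T$ and $T'$, using \eqref{eq:DX}. Whenever $1-\vol T/\vol T'<\epsilon^n<1$, we get $\ord_ET\leq\ord_ET'+\epsilon\ord_E\eta$ for a $b'\omega$-psh function $\eta$.
\end{proof}

\begin{lemma}\label{lem:lip}
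Let $c>0$ and $r\geq0$ be rational. Consider currents $T\in c_1(L)$, $R\in c_1(L-cH)$ and $T'\in c_1(L+rH)$ with $R\preceq T$. Then for every valuation,
\[
e_\nu(\Delta(T'),\Delta(T))\leq\frac{2b}c\bigl(g(T,T')+r\bigr).
\]
\end{lemma}
\begin{proof}
Take a rational $t>g(T,T')$ and $\rho\in t\,c_1(H)$ with $T'+\rho\preceq T$. Put $\tau=(t+r)/c$. Then $T'+\rho+\tau R\preceq(1+\tau)T$, and both sides have the same class. Choose $y\in\Delta(R)$ and $z\in\Delta(\rho)$. By \eqref{eq:add}, we have $y\in\Delta(T)$, $z\in t\Delta(H)$ and
\[
\Delta(T')\subseteq\Delta(T)+\tau(\Delta(T)-y)-z\subseteq\Delta(T)+(\tau b+t)U_\nu.
\]
Since $L-cH$ is pseudo-effective, $c<b$. The assertion follows.
\end{proof}

\section{Hausdorff convergence in arbitrary volume}\label{sec:zero}

\subsection{Sections with prescribed valuation}
In the next two lemmas, $\nu$ comes from a flag $Y_\bullet$ of smooth subvarieties of $X$, and $\mathbf 1=(1,\dots,1)$.

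\begin{lemma}\label{lem:lift}
Let $M$ be a line bundle and $D$ an effective $\mathbb Q$-divisor. Assume that $M-D$ is ample and that $\alpha=\nu(D)\in\mathbb Z_{>0}^n$. Then for each rational $\epsilon\in(0,1)$ there is a section $s$ of $(K_X+M)\otimes\I((1-\epsilon)[D])$ with $\nu(s)=\alpha-\mathbf1$.
\end{lemma}
\begin{proof}
We use induction on the dimension, the case of a point being trivial. Write $D=\alpha_1Y_1+D'$. The ideal grows with $\epsilon$, so we may assume that $M-D+\epsilon D'$ is ample. Put $M_1=(M-\alpha_1Y_1)|_{Y_1}$ and $D_1=D'|_{Y_1}$. By induction, there is
\[
s_1\in\HH^0\bigl(Y_1,(K_{Y_1}+M_1)\otimes\I((1-\epsilon)[D_1])\bigr)
\]
with valuation $(\alpha_2-1,\dots,\alpha_n-1)$.

Let $\mu\colon Z\to X$ be a log resolution of $Y_1+D'$, and let $Y'$ be the strict transform of $Y_1$. Put
\[
N=\mu^*(M-\alpha_1Y_1)-\lfloor(1-\epsilon)\mu^*D'\rfloor.
\]
The space containing $s_1$ is $\HH^0(Y',K_{Y'}+N|_{Y'})$. Numerically, $N$ is the sum of $\mu^*(M-D+\epsilon D')$ and a simple normal crossing divisor with coefficients in $[0,1)$. Hence $\HH^1(Z,K_Z+N)=0$ by Kawamata--Viehweg vanishing, and $s_1$ lifts to a section of $K_Z+Y'+N$.

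Multiply this lift by the canonical section of the effective divisor
\[
\alpha_1\mu^*Y_1-Y'+\lfloor(1-\epsilon)\mu^*D'\rfloor.
\]
This divisor dominates $\lfloor(1-\epsilon)\mu^*D\rfloor$; along $Y'$, this is the inequality $\alpha_1-1\geq\lfloor(1-\epsilon)\alpha_1\rfloor$. We obtain a section $s$ of $(K_X+M)\otimes\I((1-\epsilon)[D])$. It vanishes to order $\alpha_1-1$ along $Y_1$, with leading coefficient $s_1$ under adjunction.
\end{proof}

\begin{lemma}\label{lem:lattice}
Let $M$ be a line bundle and $T\in c_1(M)$ a current of positive volume. If $\alpha\in\mathbb Z^n$ is interior to $\Delta(T)$, then some section $s$ of $(K_X+M)\otimes\I(T)$ has $\nu(s)=\alpha-\mathbf1$.
\end{lemma}
\begin{proof}
Since $\Delta(T)\subseteq\mathbb R^n_{\geq0}$, we have $\alpha\in\mathbb Z_{>0}^n$. By Lemma~\ref{lem:gauge}(1), there is $R\in c_1(M-cH)$ with $R\preceq T$. For rational numbers $0<\delta\ll t\ll1$, choose a K\"ahler form $\beta\in c_1((tc-\delta)H-\delta M)$ and put
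\[
T'=(1+\delta-t)T+tR+\beta\in c_1(M-\delta H).
\]
Then $T'\preceq(1+\delta)T$ and $\vol T'>0$. By \eqref{eq:add}, $\Delta(T')$ contains $(1+\delta-t)\Delta(T)+t\Delta(R)$. So $\alpha$ is interior to $\Delta(T')$ when $t$ is small.

Apply Theorem~\ref{thm:Xia}(2) to a multiple of $T'$. For large and divisible $l$, the point $\alpha$ is a rational convex combination $\sum c_i\nu(s_i)/l$, where the $s_i$ are sections of $l(M-\delta H)\otimes\I(lT')$. Put $D=\sum c_i\Div(s_i)/l$ and $l'=(1+\delta)l$. Then $\nu(D)=\alpha$ and $M-D$ is ample. Since $\I(lT')\subseteq\I(l'T)$, we also have $[D]\preceq(1+\delta)T_{l'}$.

Fix a rational $\epsilon>0$ with $\lambda'=(1-\epsilon)(1+\delta)>1$. For large $l$, Lemma~\ref{lem:holder} gives
\[
\I((1-\epsilon)[D])\subseteq\I(\lambda'T_{l'})\subseteq\I(T).
\]
Now apply Lemma~\ref{lem:lift}.
\end{proof}

\begin{proposition}\label{prop:dense}
For every valuation $\nu$ there are $a_\nu\in\mathbb N$ and $C_\nu>0$ with the following property. For any line bundle $M$, any current $T\in c_1(M)$ and any $x\in\Delta(T)$, some non-zero section $s$ of $(M+a_\nu H)\otimes\I(T)$ satisfies $|\nu(s)-x|\leq C_\nu$.
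\end{proposition}
\begin{proof}
By \cite[Theorem~2.9]{CFKLRS}, $\nu=G\nu'$, where $G\in\mathrm{GL}_n(\mathbb Z)$ and $\nu'$ comes from an admissible flag on a model $\pi\colon Y\to X$. After embedded resolution away from the point of the flag, all its members are smooth.

We have $\pi_*(K_Y\otimes\I(\pi^*T))=K_X\otimes\I(T)$. For currents of positive volume, Theorem~\ref{thm:Xia}(1),(2) give $\Delta_\nu(T)=G\Delta_{\nu'}(\pi^*T)$. Therefore Lemma~\ref{lem:lattice} holds on $X$ for $\nu$, with $\mathbf1$ replaced by $\kappa=G(\mathbf1+\nu'(K_{Y/X}))$.

Choose $a_\nu$ such that $a_\nu H-K_X$ is ample and the interior of its Okounkov body contains a cube $q+[0,1]^n$. Let $\beta$ be a K\"ahler form in this class. The current $T+\beta$ has positive volume, and $\Delta(T+\beta)\supseteq x+\Delta(\beta)$. So a lattice point $\alpha\in x+q+[0,1]^n$ is interior to $\Delta(T+\beta)$. We obtain a section of $(M+a_\nu H)\otimes\I(T)$ with valuation $\alpha-\kappa$. Take $C_\nu=|q|+|\kappa|+\sqrt n$.
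\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Write $T=\ddc\phi$, and fix a section $\sigma$ of $H$ with $\nu(\sigma)=0$.

\textbf{Step 1.} We prove the convergence and the volume identity. Apply Proposition~\ref{prop:dense} to $kT$, and multiply the section by $\sigma^{a_k-a_\nu}$. This shows that each point of $\Delta(T)$ is within $C_\nu/k$ of $\Gamma_{k,a_kH}$.

For the other direction, fix $q\geq1$ and write $k=qj+r$ with $0\leq r<q$. For large $k$ we have $a_k\leq j$. Multiplication by $\sigma^{j-a_k}$ then preserves valuations and gives an injection
\[
\HH^0(X,(kL+a_kH)\otimes\I(kT))\hookrightarrow\HH^0\bigl(X,(j(qL+H)+rL)\otimes\I(j(qT+\omega))\bigr).
\]
Apply Theorem~\ref{thm:Xia}(2) to $qT+\omega$ and the finitely many twists $rL$. It follows that $\Delta_{k,a_kH}$ eventually lies in any given neighborhood of $\Delta(T+\omega/q)$. These bodies decrease to $\Delta(T)$, which proves \eqref{eq:A}.

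If $\vol T>0$, the volume identity is Theorem~\ref{thm:Xia}(1). If $\Delta(T)$ has an interior point, the first paragraph shows that $|\Gamma_{k,a_\nu H}|\geq ck^n$ for some $c>0$ and large $k$. Then $\vol T>0$ by \eqref{eq:DX}. So the identity also holds when $\vol T=0$.

\textbf{Step 2.} We prove the last assertion. Sufficiency follows from Step~1. For the trivial bundle with its flat metric, the body is $\{0\}$, while $\Gamma_{k,a_kH}$ contains $(a_k/k)\nu(s)$ for every non-zero section $s$ of $H$. Hence $a_k=o(k)$ is necessary.

Suppose now that $n\geq2$ and that $a_k\leq a'$ for infinitely many $k$. Take $L=H$ and $\phi=\log(|s_0|^2+|s_1|^2)$ for a general pencil, with base locus $Q$. Then $\I(k\phi)=\I_Q^{k-1}$. Let $\mu\colon Z\to X$ be the blow-up of $Q$, let $f\colon Z\to\mathbb P^1$ be the induced map, and put $F=f^*\mathcal O(1)$. The space
\[
W_k=\HH^0(X,(k+a')H\otimes\I(k\phi))=\HH^0\bigl(\mathbb P^1,f_*\mu^*((a'+1)H)\otimes\mathcal O(k-1)\bigr)
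\]
has dimension at most $C'k$, for some constant $C'$.

Cut out smooth subvarieties $Y_1\supseteq\dots\supseteq Y_{n-1}=\gamma$ by general members of $|mH|$. Then $\gamma\cap Q=\emptyset$. Choose $m$ so that $d=H\cdot\gamma>C'$. The components $\nu_1,\dots,\nu_{n-1}$ do not depend on the last point $p\in\gamma$ of the flag. They filter $W_k$, and the graded pieces are spaces of sections on $\gamma$ of dimension at most $C'k$. Choose $p$ outside the ramification loci of these countably many linear series. In each of them, the vanishing orders at $p$ are smaller than the dimension. Therefore
\[
\Delta_{k,a_kH}\subseteq\{x_n\leq C'\}\quad\text{whenever }a_k\leq a'.
\]

On the other hand, $qF+\mu^*H$ is ample for each $q\geq1$. For large $j$, the bundle $j(q+1)H|_\gamma$ has a section vanishing to order exactly $jqd$ at $p$. By Serre vanishing, it extends to a section of $j(qF+\mu^*H)$. This is a section of $j(q+1)H\otimes\I(jq\phi)$ on $X$. Thus $(0,\dots,0,qd)\in\Delta(qT+\omega)$ for all $q$, and so $(0,\dots,0,d)\in\Delta(T)$. Since $d>C'$, \eqref{eq:A} fails. \qed

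\section{The rate of convergence}\label{sec:rate}

In this section $T=\ddc\phi\in c_1(L)$ has positive volume. Fix a rational $c$ between $c_0\vol T/2$ and $c_0\vol T$, and a current $R$ as in Lemma~\ref{lem:gauge}(1).

\subsection{A fixed valuation}
Let $B$ be a line bundle. Choose $a_B\in\mathbb N$ such that $a_BH-B$ is globally generated, and a section $\sigma$ of it with $\nu(\sigma)=0$. For a non-zero section $s$ of $(kL+B)\otimes\I(k\phi)$, put $T'=k^{-1}[\Div(s\sigma)]$. Then $g(T,T')\leq\varepsilon_k$, and $\nu(s)/k\in\Delta(T')$ by \eqref{eq:point}. Lemma~\ref{lem:lip} gives
\begin{equation}\label{eq:outer}
\sup_\nu e_\nu(\Delta_{k,B},\Delta(T))\leq\frac{2b}c\Bigl(\varepsilon_k+\frac{a_B}k\Bigr).
\end{equation}
This includes the upper bound in Theorem~\ref{thm:B}(2).

\begin{proof}[Proof of Theorem~\ref{thm:B}(1) and of $\varepsilon_k\to0$]
Fix an integer $m\geq2$ such that $B-2L+(mc-a_\nu-a)H$ is ample. Let $k\geq m$ and $l=k^2$. Choose a K\"ahler form
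\[
\beta\in c_1\bigl(B-2L+(mc-a_\nu-(k+2-m)a/l)H\bigr),
\]
and put
\[
T'=(k+2-m)T_l+mR+\beta\in c_1(kL+B-a_\nu H).
\]
Since $R\preceq T\preceq T_l$, we have $T'\preceq(k+2)T_l$. As $1/(k+2)+1/l\leq1/k$, Lemma~\ref{lem:holder} gives $\I(T')\subseteq\I(kT)$.

By \eqref{eq:add}, $\Delta(T')\supseteq(k+2-m)\Delta(T_l)+m\Delta(R)$ and $\Delta(T)\subseteq\Delta(T_l)\subseteq(a+b)\Delta(H)$. Proposition~\ref{prop:dense}, applied to $T'$, therefore gives
\begin{equation}\label{eq:inner}
\Delta(T)\subseteq\Delta(T_{k^2})\subseteq\Gamma_{k,B}+\{x:|x|\leq C/k\}.
\end{equation}
Together with \eqref{eq:outer}, this proves the upper bound.

Put $\delta_k=d_n(\Delta_{k,B},\Delta(T))$, which tends to $0$ by Theorem~\ref{thm:Xia}(2). By \eqref{eq:inner}, $\Delta(T_l)$ lies within $\delta_k+C/k$ of $\Delta(T)$. Steiner's formula gives $\vol T_l-\vol T\leq C'(\delta_k+1/k)$. Now apply Lemma~\ref{lem:gauge}(3) to $T+(a/l)\omega\preceq T_l$. Both currents have volume at least $\vol T$, so
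\[
\varepsilon_{k^2}^{\,n}\leq(a+b)^n\,\frac{\vol T_l-\vol T}{\vol T}\leq C''\Bigl(\delta_k+\frac1k\Bigr).
\]
This is the lower bound, and it shows that $\varepsilon_{k^2}\to0$.

Finally, let $k^2\leq j<(k+1)^2$. Since $\I(j\phi)\subseteq\I(k^2\phi)$,
\[
\ord_ET-\ord_ET_j\leq(\ord_ET-\ord_ET_{k^2})+(1-k^2/j)\ord_ET.
\]
By \eqref{eq:trivial}, it follows that
\begin{equation}\label{eq:squares}
\varepsilon_j\leq\varepsilon_{k^2}+2b/k.
\end{equation}
Hence $\varepsilon_j\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
(1) Let $\mu\colon Z\to X$ be a log resolution on which $\phi$ has singularities along a $\mathbb Q$-divisor $D$. Then $\I(k\phi)=\mu_*\mathcal O_Z(K_{Z/X}-\lfloor kD\rfloor)$. Choose $j$ and $G\in|jH|$ with $\mu^*G\geq K_{Z/X}+D_{\mathrm{red}}$. The current $\rho=[G]/k$ shows that $\varepsilon_k\leq j/k$.

(2) The lower bound in Theorem~\ref{thm:B}(1) and \eqref{eq:squares} show that $\varepsilon_k$ decays like a power. The upper bound then applies to every valuation.

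(3) Choose a strictly decreasing sequence $q_l\to0$ with $q_{k^2}^n\geq(r_k+1/k)^{1/2}$. By Theorem~\ref{thm:B}(1), it suffices to find $\phi$ with $\varepsilon_l\geq q_l$ for large $l$.

Write $L\sim_{\mathbb Q}2tH+D$ with $t>0$ and $D$ effective. For each $l$ with $q_l<t$, split $q_l-q_{l+1}$ into finitely many positive numbers smaller than $1/l$. Adding one more number, we obtain a sequence $(t_i)$ with sum $t$. Choose reduced divisors $H_i\in|H|$ that have no components in common with each other or with $D$. Take
\[
\ddc\phi=t\omega+[D]+\sum_it_i[H_i].
\]
This is a K\"ahler current. If $E$ is a component of $H_i$ and $lt_i<1$, the integer $\ord_E\I(l\phi)\leq lt_i$ vanishes. By Siu's decomposition, every $\rho$ allowed in the definition of $\varepsilon_l$ dominates $\sum_{lt_i<1}t_i[H_i]$. Taking degrees gives $\varepsilon_l\geq\sum_{lt_i<1}t_i\geq q_l$ for large $l$.
\end{proof}

\subsection{Detecting the gauge by flags}
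The pseudo-effective classes of degree $1$ form a compact subset of $N^1(X)_{\mathbb R}$. So there is $C_1>0$ such that $C_1(\deg\xi)H-\xi$ is nef for every pseudo-effective class $\xi$.

\begin{proposition}\label{prop:curve}
Let $T'=\ddc\psi$ be another current in $c_1(L)$, and let $\Delta'_{k,aH}$ be the polytopes attached to $\psi$. Consider the divisorial current
\[
D_+=\sum_{E\subseteq X}\max\{\ord_ET'-\ord_ET,0\}\,[E].
\]
Then for all $k\geq1$,
\[
g(T,T'_k)+\frac1k\leq\sup_\nu e_\nu(\Delta'_{k,aH},\Delta(T))+C_1\deg D_+.
\]
\end{proposition}

Taking $\psi=\phi$ gives the lower bound in Theorem~\ref{thm:B}(2), and completes the proof of that theorem.

\begin{proof}
\textbf{Step 1.} We find a curve class. Fix a rational $t<g(T,T'_k)$, possibly negative, and put
\[
\lambda(E)=\ord_ET+\ord_ED_+-\ord_ET'_k.
\]
Since $T'\preceq T'_k$, we have $\lambda(E)\geq0$ for $E\subseteq X$. No current $\rho\in t\,c_1(H)$ satisfies $\ord_E\rho\geq\lambda(E)$ for all $E$. By compactness and semicontinuity, there is a finite set $\Sigma$ of divisors for which these inequalities already have no solution.

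Take a model $\pi\colon Y\to X$ on which the members of $\Sigma$ are divisors and $\I(k\psi)\mathcal O_Y=\mathcal O_Y(-F)$. Add the components of $F$ to $\Sigma$, and put
\[
N=\sum_{E\in\Sigma}(\ord_ET)E,\qquad N'=\sum_{E\in\Sigma}(\ord_ED_+)E,\qquad\Lambda=N+N'-F/k.
\]
Thus $\Lambda=\sum_{E\in\Sigma}\lambda(E)E$, $\pi^*T\geq[N]$ and $\pi^*D_+\geq[N']$.

The class $t\pi^*H-\Lambda$ is not pseudo-effective. Suppose that it contained a current $\Theta$. Since $\pi_*\Lambda\geq0$, the push-forward $\rho=\pi_*(\Theta+[\Lambda])\in t\,c_1(H)$ would be positive. The difference $\pi^*\rho-\Theta-[\Lambda]$ is a cohomologically trivial combination of exceptional divisors, so it vanishes. Then $\ord_E\rho\geq\lambda(E)$ for $E\in\Sigma$, a contradiction.

By \cite[Theorem~2.2]{BDPP13}, a class that is not pseudo-effective has negative degree on a complete intersection of very ample divisors on some model. Replace $Y$ by this model, and $N,N',F,\Lambda$ by their pull-backs. We obtain very ample line bundles $A_1,\dots,A_{n-1}$ on $Y$ with
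\begin{equation}\label{eq:BDPP}
(\Lambda-t\pi^*H)\cdot A_1\cdots A_{n-1}>0.
\end{equation}

\textbf{Step 2.} We construct a flag and a section. Put $M=\pi^*(kL+aH)-F$. It is generated by the sections of $(kL+aH)\otimes\I(k\psi)$. It is big, because $M-\pi^*H$ is globally generated too.

Assume first that $n\geq2$. A general such section $s$ has $\pi^*\Div s=F+D$, where $D$ is smooth, connected and not contained in $\Supp(N+F)$. Cut out $Y=Y_0\supseteq\dots\supseteq Y_{n-2}$ by general members of $|A_1|,\dots,|A_{n-2}|$. Then $Z=D\cap Y_{n-2}$ is a smooth connected curve, of genus $g_0$ say. Choose $p\in Z\setminus\Supp(N+F)$.

Let $A=A_{n-1}|_{Y_{n-2}}$, and let $m$ be large. By Riemann--Roch, a non-zero section of $mA|_Z$ vanishes at $p$ to order at least $mA\cdot Z-g_0$. By Serre vanishing, it extends to a section $\tau$ on the surface $Y_{n-2}$. Let $s_Z$ be an equation of $Z$, and put
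\[
\gamma=\{\tau+s_Zr=0\}\quad\text{for a general }r\in\HH^0(Y_{n-2},mA-Z).
\]
By Bertini's theorem, $\gamma$ is smooth outside $Z$. At the finitely many points of $\gamma\cap Z$, the differential $\mathrm d\tau+r\,\mathrm ds_Z$ is non-zero for general $r$. So $\gamma$ is smooth. Being ample, it is connected.

Let $\nu$ be the valuation of the flag completed by $Y_{n-1}=\gamma$ and $Y_n=\{p\}$. Put $h=\pi^*H\cdot\gamma$. For large $m$, we have
\begin{equation}\label{eq:contact}
\nu_n(s)=(Z\cdot\gamma)_p\geq M\cdot\gamma-g_0,\qquad g_0\leq(a-1)h.
\end{equation}

If $n=1$, take $\gamma=X$, let $g_0$ be its genus, and choose $p\notin\Supp(N+F)$. Riemann--Roch gives a section $s$ with $\nu(s)\geq\deg M-g_0$. The inequality $g_0\leq(a-1)h$ follows from the choice of $a$.

\textbf{Step 3.} We estimate the last coordinate. Let $G$ be an effective divisor on $Y$. Each $Y_i$ is cut out in $Y_{i-1}$ by an ample divisor. So the effective divisor that the valuation procedure induces on $\gamma$ has degree at most $G\cdot\gamma$, and
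\[
0\leq\nu_n(G)\leq G\cdot\gamma.
\]
In particular, $|x_n|\leq h$ on $U_\nu$.

For a non-zero section $s'$ of $jL\otimes\I(j\phi)$, we have $\pi^*\Div s'\geq\lfloor jN\rfloor-K_{Y/X}$. The positive part of the right-hand side misses $p$, so subtracting it does not change the valuation. Hence
\[
\nu_n(s')\leq(j\pi^*L-\lfloor jN\rfloor+K_{Y/X})\cdot\gamma.
\]
By Theorem~\ref{thm:Xia}(2), $x_n\leq(\pi^*L-N)\cdot\gamma$ on $\Delta(T)$. We also have $N'\cdot\gamma\leq\{\pi^*D_+\}\cdot\gamma\leq C_1h\deg D_+$. With \eqref{eq:BDPP} and \eqref{eq:contact}, we conclude that
\begin{align*}
h\,e_\nu(\Delta'_{k,aH},\Delta(T))&\geq\frac{M\cdot\gamma-g_0}k-(\pi^*L-N)\cdot\gamma\\
&=\frac{ah-g_0}k+\Lambda\cdot\gamma-N'\cdot\gamma\geq h\Bigl(\frac1k+t-C_1\deg D_+\Bigr).
\end{align*}
Let $t$ increase to $g(T,T_k')$.
\end{proof}

\section{Continuity of partial Okounkov bodies}\label{sec:cont}

Let $L$ be big, and write $T=\ddc\phi$ and $T'=\ddc\psi$. Siu's decomposition shows that
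\begin{equation}\label{eq:div}
\sum_{E\subseteq X}\max\{\ord_ET-\ord_ET',0\}\deg E\leq(H^n)\,g(T,T').
\end{equation}

\subsection{Positive volume}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Choose $c$ and $R$ as in Section~\ref{sec:rate}. Let $t$ be a rational number larger than both $g(T,T')$ and $g(T',T)$.

Suppose that $t\leq c/2$. Take $\rho\in t\,c_1(H)$ with $T+\rho\preceq T'$. The current $R+\rho+(c/2-t)\omega$ lies in $c_1(L-\frac c2H)$ and is $\preceq T'$. So Lemma~\ref{lem:lip} applies in both directions, and $\dOk(\phi,\psi)\leq4bt/c$. If $t>c/2$, the same inequality holds, because $\dOk\leq b$ by \eqref{eq:trivial}.

By \eqref{eq:div}, $\ddiv(\phi,\psi)\leq2(H^n)t$. We conclude by Lemma~\ref{lem:gauge}(2) and the bound $\vol T\leq V/n!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
\textbf{Step 1.} We bound the gauge. We have $g(T,T')\leq g(T,T_k')$. Moreover, $\sup_\nu e_\nu(\Delta'_{k,aH},\Delta(T'))\to0$ by Theorem~\ref{thm:B}. Letting $k\to\infty$ in Proposition~\ref{prop:curve}, we get
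\begin{equation}\label{eq:converse}
g(T,T')\leq\dOk(\phi,\psi)+C_1\sum_{E\subseteq X}\max\{\ord_ET'-\ord_ET,0\}\deg E.
\end{equation}

\textbf{Step 2.} We bound $d_S$ by the gauge. Put $\chi=\max\{\phi,\psi\}$, so that $\ord_E\chi=\min\{\ord_E\phi,\ord_E\psi\}$. For a rational $t>g(T,T')$, there is $\rho\in t\,c_1(H)$ with $\theta_\chi+\rho\preceq T$. With $c$ and $R$ as before, put $\tau=t/c$, and write $\rho/\tau+R=\theta_\eta$.

The function $u=(\chi+\tau\eta)/(1+\tau)$ satisfies $\theta_u\preceq T$. Since $\phi$ is $\I$-model, $u\leq\phi+O(1)$. Hence
\[
m_j(\phi)\geq m_j(u)\geq(1+\tau)^{-j}m_j(\chi),\qquad\text{so}\qquad m_j(\chi)-m_j(\phi)\leq nVt/c.
\]
Exchange $\phi$ and $\psi$, and apply \eqref{eq:dS}. This gives $d_S(\phi,\psi)\leq Cv^{-1}(g(T,T')+g(T',T))$. With \eqref{eq:converse}, the inequality follows.

\textbf{Step 3.} We compare the topologies. One implication is part (1). Conversely, suppose that $\dOk(\psi_j,\phi)\to0$. By Theorem~\ref{thm:Xia}(1),(5), the volumes converge, and $\ord_E\psi_j\to\ord_E\phi$ for each $E\subseteq X$. By dominated convergence,
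\[
\sum_{E\subseteq X}\max\{\ord_E\phi-\ord_E\psi_j,0\}\deg E\to0.
\]
Then $g(\ddc\psi_j,T)\to0$ by \eqref{eq:converse}. By \eqref{eq:div}, the other half of $\ddiv(\psi_j,\phi)$ tends to $0$ as well. Step~2 now gives $d_S(\psi_j,\phi)\to0$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $L$ be ample and $\theta$ K\"ahler. The metrics below have analytic singularities, so passing to $\I$-envelopes does not change their singularity types \cite[Proposition~2.20]{DX22}.

(1) Take a flag on $X$ ending at $p$. For small rational $t>0$, let $\phi_t$ be smooth away from $p$ and equal to $t\log|z|^2$ near $p$. Then $m_j(\phi_t)=V$ for $j<n$ and $m_n(\phi_t)=V-t^n$. So $d_S(\phi_t,0)\leq C_0t^n$. Germs in $\I(k\phi_t)$ have multiplicity greater than $kt-n$ at $p$, whence $\Delta(L,\phi_t)\subseteq\{\sum x_i\geq t\}$. Since $0\in\Delta(L)$, the exponent $1/n$ is optimal even for one fixed flag.

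(2) Take $H_1\in|H|$ and $\theta_{\phi_t}=\theta-t\omega+t[H_1]$. Then $m_1(0)-m_1(\phi_t)=t(H\cdot L^{n-1})$. By Lemma~\ref{lem:lip}, $\dOk(\phi_t,0)+\ddiv(\phi_t,0)=O(t)$. So the exponent in Theorem~\ref{thm:C}(2) is optimal.

(3) On $\mathbb P^1$ with $L=H=\mathcal O(1)$, consider $\frac12\omega+\frac1{2N}\sum_{i=1}^N[p_i]$ for two disjoint sets of $N$ points. The two metrics satisfy $\dOk=1/(2N)$ and $d_S\geq1/C_0$. So the term $\ddiv$ is needed.
\end{example}

\subsection{Zero volume}

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
By part (1), we may assume that $\vol T=0$.

\textbf{Step 1.} Suppose that $T$ is divisorial, and let $t>0$ be rational. For an effective $\mathbb Q$-divisor $D$ with $[D]\leq T$, the number $n!\vol(T+t\omega)$ is at most the usual volume of the class $L+tH-D$. Letting $[D]$ increase to $T$, we get $\vol(T+t\omega)\leq\vol(t\Delta(H))$.

But $\Delta(T+t\omega)\supseteq\Delta(T)+t\Delta(H)$. Comparing volumes, we see that $\Delta(T)$ is a point $x_0$ and that $\Delta(T+t\omega)=x_0+t\Delta(H)$. If $T'+\rho\preceq T$ with $\rho\in t\,c_1(H)$, then \eqref{eq:add} gives $\Delta(T')\subseteq x_0+tU_\nu$. Hence
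\[
\dOk(\phi,\psi)\leq g(T,T')\leq C\,d_S(\phi,\psi)^{1/n}.
\]

\textbf{Step 2.} Suppose that $T$ is not divisorial, so that
\[
\mu=\deg T-\sum_{G\subseteq X}(\ord_GT)\deg G>0.
\]
On a curve $\mu=\vol T$, so $n\geq2$. Normalize $\phi\leq V_\theta$, and put $\psi=(1-\epsilon)\phi+\epsilon V_\theta$ with $\epsilon\in(0,1)$. This metric has positive volume. By \eqref{eq:dS}, $d_S(\psi,\phi)\to0$ as $\epsilon\to0$. It therefore suffices to prove
\begin{equation}\label{eq:jump}
\dOk(\phi,\psi)\geq\mu/(H^n)\quad\text{for every }\epsilon.
\end{equation}

Fix $k$. Let $W$ be the linear system obtained from $\HH^0(X,(kL+aH)\otimes\I(k\psi))$ by removing its fixed divisor. It contains $\HH^0(X,H)$ times a non-zero section. So its general member is a prime divisor, and $\dim W^r\geq r^n/n!$, where $W^r$ is the span of the $r$-fold products.

Each ideal $\I(j\phi)$ is integrally closed. It is thus defined by lower bounds on $\ord_G$, for $G$ in a finite set $\Sigma_j$ of divisors over $X$. Choose a very general $\sigma\in W$, so that $E=\Div\sigma$ is prime and $\sigma$ minimizes $\ord_G$ on $W$ for all $G\in\bigcup_j\Sigma_j$. Let $\nu$ come from an admissible flag on $X$ with $Y_1=E$.

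We claim that $\Delta(T)\subseteq\{x_1=0\}$. Suppose that $x\in\Delta(T)$ has $x_1>0$. By Theorem~\ref{thm:A}, there are sections $s_j$ of $(jL+a_\nu H)\otimes\I(j\phi)$ with $r_j=\ord_Es_j\geq jx_1-C_\nu$. Write $s_j=\sigma^{r_j}s_j'$. The choice of $\sigma$ ensures that
\[
s_j'\,W^{r_j}\subseteq\HH^0(X,(jL+a_\nu H)\otimes\I(j\phi)).
\]
By \eqref{eq:DX}, this forces $\vol T>0$. The claim follows.

Since $\ord_G\I(k\psi)\leq k\ord_GT$ for all $G\subseteq X$, we have $\deg E\geq k\mu$. Hence $|x_1|\leq(H^n)/(k\mu)$ on $U_\nu$. The section $\sigma$ gives a point of $\Delta'_{k,aH}$ with $x_1\geq1/k$. Therefore
\[
e_\nu(\Delta'_{k,aH},\Delta(T))\geq\mu/(H^n).
\]
By Theorem~\ref{thm:B}, $e_\nu(\Delta'_{k,aH},\Delta(T'))\to0$ as $k\to\infty$, uniformly in $\nu$. This proves \eqref{eq:jump}.
\end{proof}

\end{document}
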